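# A pathwise construction of future complete cosmological spacetimes without CMC Cauchy surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** G. Galloway and E. Ling conjectured that a spacetime with compact Cauchy surfaces, satisfying the strong energy condition, has a Cauchy surface of constant mean curvature as soon as its timelike geodesics are future complete. We show that this is false in every dimension $n+1\geq 3$ and for every spatial topology. The counterexamples fill an open set of metrics, satisfy the dominant energy condition when $n\geq 3$, and can be taken inextendible. The construction rests on an elementary fact: a causal path crosses a family of spacelike hypersurfaces only once, so the family can serve as its clock. This allows one to stop the expansion abruptly along a non-compact hypersurface while every observer keeps an infinite lifetime.

*2020 Mathematics Subject Classification.* Primary 53C50, Secondary 83C75, 60H10.

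**Contents**

1. Introduction
2. Three model spacetimes: 2.1 Definitions and curvature, 2.2 The models
3. Spacetimes without CMC Cauchy surfaces: 3.1 Braking layers, 3.2 Lifetime of causal paths, 3.3 Mean curvature, 3.4 Robustness
4. Comments

## 1. Introduction

This article brings together two lines of research which have had little contact so far.

The first is the search for a preferred time in a closed universe. Following Bartnik [3], call a spacetime *cosmological* if it is globally hyperbolic, has compact Cauchy surfaces, and satisfies $\mathrm{Ric}(X,X)\geq 0$ for timelike $X$. Cauchy surfaces of constant mean curvature (CMC) are the usual starting point for the study of the Einstein equations on such a spacetime. Bartnik showed in 1988 that they need not exist. Vacuum examples were found by Chruściel, Isenberg and Pollack [5], and further examples by Ling and Ohanyan [13]. None of these is known to be future timelike geodesically complete, and Galloway and Ling [9] proposed in 2018 that completeness is the missing hypothesis.

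**Conjecture (Galloway–Ling).** *Every future timelike geodesically complete cosmological spacetime contains a CMC Cauchy surface.*

They proved this when the timelike sectional curvatures are non-positive [9], and later when some Cauchy surface has positive mean curvature [10]. With completeness in both time directions the statement is equivalent to Bartnik's splitting conjecture, the subject of the recent works [14, 15, 16]. McCann and Ohanyan [14] record the one-sided conjecture as open.

The second line is the study of random timelike paths, begun by Dudley [7] and carried to curved spacetimes by Franchi and Le Jan [8]. Bailleul [1] described a large class of them by stochastic differential equations in the frame bundle. His main tool is that a timelike path meets each leaf of a family of spacelike hypersurfaces at most once, so that the label of the leaves can replace proper time. He uses this locally, to construct the one-particle distribution function.

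A similar observation applies to a *non-compact* family of leaves lying in the future of a compact Cauchy surface. Each path sees only a compact part of the layer which they sweep out. Its energy changes there by a bounded factor, however violent the geometry of the layer is. We use this freedom to halt the expansion on one side of a neck, leaving a static universe behind the layer. Completeness survives, but no CMC Cauchy surface can enter the future of the static part.

This disproves the conjecture. For every closed connected manifold $N$ of dimension $n\geq 2$, Theorem 3 gives a cosmological spacetime $(0,\infty)\times N$ whose causal geodesics are future complete, and in which the mean curvature of every spacelike Cauchy surface takes both signs. Theorem 10 shows that this survives perturbation and is compatible with inextendibility.

Section 2 describes the three pieces of the construction, so as to keep curvature computations apart from global arguments. They are assembled in section 3.1. Completeness is proved in section 3.2, for geodesics and relativistic diffusions at once. The obstruction is given in section 3.3, and the refinements in section 3.4.

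**Notation.** The signature is $(-,+,\dots,+)$ and causal vectors are non-zero. We put $m=n-1$, and write $\mathbb S$ for the unit round metric of $S^m$ and $G$ for the Einstein tensor. Hypersurfaces are smooth. Their mean curvature is $H=\operatorname{div}\nu$, where $\nu$ is the future unit normal. A function is *temporal* if its differential is positive on future causal vectors.

## 2. Three model spacetimes

### 2.1 Definitions and curvature

**a) Energy conditions.** We use the strict forms of the strong and dominant energy conditions.

- **(S)** $\mathrm{Ric}(X,X)>0$ for every causal vector $X$.
- **(D)** $G(X,X')>0$ for all future causal vectors $X,X'$ at the same point.

Suppose $e_0$ is a unit timelike vector with $\mathrm{Ric}(e_0,\cdot)=0$ on $e_0^\perp$. Set $\mu=G(e_0,e_0)$, and $k(e)=\mathrm{Ric}(e_0,e_0)+\mathrm{Ric}(e,e)$ for unit $e\perp e_0$. Then
$$\mathrm{Ric}(e_0+ae,e_0+ae)=(1-a^2)\mathrm{Ric}(e_0,e_0)+a^2k(e),\qquad G(e,e)=k(e)-\mu .$$
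It follows that
$$\text{(S) holds if }\mathrm{Ric}(e_0,e_0)>0\text{ and }k>0,\qquad \text{(D) holds if }0<k<2\mu. \tag{2.1}$$

**b) Rotationally symmetric metrics.** Consider
$$g=e^{2\sigma}(-dw^2+dy^2)+e^{2\phi}\,\mathbb S, \tag{2.2}$$
where $\sigma,\phi$ depend on $(w,y)$. Let $g^\flat$ be the metric obtained on replacing $\mathbb S$ by the Euclidean metric of $\mathbb R^m$. For both metrics we use orthonormal frames beginning with $e_0=e^{-\sigma}\partial_w$ and $e_1=e^{-\sigma}\partial_y$, and we identify vectors having the same components.

By the warped product formulas [17, Corollary 7.43], both Ricci tensors are block diagonal, and
$$\mathrm{Ric}=\mathrm{Ric}^\flat+(m-1)e^{-2\phi}\operatorname{diag}(0,0,1,\dots,1). \tag{2.3}$$
A causal vector is a multiple of $X=e_0+ae_1+U$, where $U$ is tangent to the sphere, has norm $b$, and $a^2+b^2\leq 1$. Put $v=\partial_w+a\partial_y$. The same formulas give
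$$\mathcal R[\sigma,\phi]:=e^{2\sigma}\mathrm{Ric}^\flat(X,X)=(1-a^2)\Box_0\sigma-m\,v(v\phi)-b^2\Box_0\phi+Q, \tag{2.4}$$
$$Q=-m\Big((v\phi)^2-2(v\sigma)(v\phi)-(1-a^2)\langle d\sigma,d\phi\rangle+b^2\langle d\phi,d\phi\rangle\Big).$$
Here $\Box_0=-\partial_w^2+\partial_y^2$, and $\langle\cdot,\cdot\rangle$ refers to $-dw^2+dy^2$. Inequalities on $\mathcal R$ are understood for all $a^2+b^2\leq 1$.

**Lemma 1.** *If $g^\flat$ satisfies (S) at a point, so does $g$. If moreover $n\geq 3$ and the components of $\mathrm{Ric}^\flat$ are at most $\epsilon_ne^{-2\phi}$ in absolute value, then $g$ satisfies (D) at that point. Here $\epsilon_n>0$ depends only on $n$.*

◁ *Proof.* The first claim follows from (2.3). That identity also gives
$$G=G^\flat+\tfrac{m-1}{2}e^{-2\phi}\operatorname{diag}(m,-m,2-m,\dots,2-m).$$
Put $l_\pm=e_0\pm e_1$. Write a future causal vector as $X=\alpha_+l_++\alpha_-l_-+U$, with $\alpha_\pm\geq 0$ and $|U|^2\leq 4\alpha_+\alpha_-$, and do the same for $X'$. With $\rho=\alpha_+\alpha'_-+\alpha_-\alpha'_+$ we have $|U||U'|\leq 2\rho$. Hence
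$$G(X,X')\geq\sum_\pm\alpha_\pm\alpha'_\pm\,\mathrm{Ric}^\flat(l_\pm,l_\pm)+\big(2(m-1)-C_n\epsilon_n\big)e^{-2\phi}\rho .$$
For small $\epsilon_n$ this is positive, because $\alpha_+\alpha_+'+\alpha_-\alpha_-'+\rho=(\alpha_++\alpha_-)(\alpha'_++\alpha'_-)>0$. ▷

### 2.2 The models

Each model $g_i$ comes with a closed subset $B_i$, its *block*, a function $\mathfrak t_i$, its *clock*, and a future timelike vector field $Z_i$.

**a) The neck.** Let $\theta>0$, to be fixed in section 3.1. On $\{u<0,\ x\in\mathbb R\}\times S^m$ set
$$g_0=\sinh^2\theta\;u^{-14}(-du^2+dx^2)+u^{-6}\,\mathbb S .$$
In the proper time $t=\frac16u^{-6}\sinh\theta$, and after rescaling the space variables,
$$g_0^\flat=-dt^2+\sum_{j=1}^n t^{2p_j}dx_j^2,\qquad p_1=\tfrac76,\quad p_2=\dots=p_n=\tfrac12 .$$
Its Ricci tensor is diagonal, with
$$t^2\mathrm{Ric}^\flat(e_0,e_0)=\sum_j p_j(1-p_j)=\frac m4-\frac7{36}>0,\qquad t^2\mathrm{Ric}^\flat(e_j,e_j)=p_j\Big(\sum_l p_l-1\Big)>0 .$$
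The squared radius of the spheres is proportional to $t$. So Lemma 1 gives (S) everywhere, and (D) for large $t$ when $n\geq 3$. Power-law metrics with one exponent above $1$ were used in [10] to show that horizons are compatible with the hypotheses of the conjecture.

Set
$$B_0=\{u\leq-|x|\tanh\theta\},\qquad \mathfrak t_0=-\log|u|,\qquad Z_0=\partial_t .$$
The block is a wedge whose missing apex lies at $t=\infty$. Its boundary has two spacelike components. Near each of them we use the coordinates
$$u=-e^{-y}\frac{\sinh(\theta-w)}{\sinh\theta},\qquad |x|=e^{-y}\frac{\cosh(\theta-w)}{\sinh\theta}.$$
The block is then $\{w\leq 0\}$, and $g_0$ has the form (2.2) with
$$\sigma_0=6y+7P_0(w),\qquad \phi_0=3y+3P_0(w),\qquad P_0(w)=\log\frac{\sinh\theta}{\sinh(\theta-w)}. \tag{2.5}$$
Note that $P_0'(0)=\coth\theta$.

**b) A static universe.** Define $\vartheta$ by $\tanh\vartheta=\frac14$ and put $\lambda=\cosh\vartheta$. On $\mathbb R\times\mathbb R^n$, with radial coordinate $r$, set
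$$g_1=-\ell(r)^2dT^2+dr^2+f(r)^2\,\mathbb S .$$
The function $f$ equals $100\sin(r/100)$ near $0$ and $\sqrt{6r/\lambda}$ for $r\geq 10$, and satisfies $f'>0>f''$ for $r>0$. It is obtained by rounding the corner where these two concave graphs cross. The function $\ell>0$ is defined up to a constant factor by
$$r\ell'(r)/\ell(r)=\eta(r/L).$$
Here $L\geq 15$, and $\eta$ is smooth and non-decreasing, with $\eta(x)=2x^2/(1+x^2)$ for $x\leq\frac23$ and $\eta=\frac56$ for $x\geq 1$. The metric is smooth on the axis $r=0$.

Put
$$\mathsf A=-\frac{f''}f,\qquad \mathsf B=\frac{1-f'^2}{f^2},\qquad \mathsf C=\frac{\ell'f'}{\ell f},\qquad \mathsf D=\frac{\ell''}\ell .$$
The first three are positive, on the axis as well. The Ricci tensor is diagonal. With $e_0=\ell^{-1}\partial_T$, and $k_1,k_2$ the values of $k$ on radial and tangential vectors, we have
$$\mathrm{Ric}(e_0,e_0)=\mathsf D+m\mathsf C,\qquad 2\mu=2m\mathsf A+m(m-1)\mathsf B,$$
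$$k_1=m(\mathsf A+\mathsf C),\qquad k_2=\mathsf A+\mathsf D+(m-1)(\mathsf B+\mathsf C).$$
For $r\leq 2L/3$, the function $\ell$ is a multiple of $1+r^2/L^2$, so $\mathsf D>0$. For $r\geq 2L/3$ we have $\eta\geq\frac8{13}>\frac12$, together with $r^2\mathsf A=\frac14$, $r^2\mathsf C=\frac\eta2$ and $r^2\mathsf D\geq\eta^2-\eta$. Thus
$$r^2(\mathsf D+\mathsf C)\geq\eta(\eta-\tfrac12)>0,\qquad r^2(\mathsf A+\mathsf D)\geq(\eta-\tfrac12)^2>0 .$$
So (S) holds everywhere, by (2.1).

Next, $\mathsf B\geq C^{-1}(1+r)^{-1}$. Since $rf'\leq f$, we also have $\mathsf C+|\mathsf D|\leq C(L+r)^{-2}$. The constants do not depend on $L$, so we can fix $L$ such that $\mathsf B>\mathsf C+|\mathsf D|$. For $m\geq 2$ this gives $k_1,k_2<2\mu$, hence (D).

For large $r$ put $z=(6r/\lambda)^{1/6}$, and normalise $\ell$ so that $\ell=\lambda z^5$ there. Then
$$g_1=\lambda^2z^{10}(-dT^2+dz^2)+z^6\,\mathbb S .$$
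Extend $z$ to a smooth radial function on $\mathbb R^n$ with $z\geq 1$ and $0\leq z'\leq 1/\ell$. Set
$$B_1=\{T\geq-z/4\},\qquad \mathfrak t_1=\log(2z+4T),\qquad Z_1=\partial_T .$$
Where $|T|<z$, define $(w,y)$ by $\lambda T=e^y\sinh(w-\vartheta)$ and $\lambda z=e^y\cosh(w-\vartheta)$. The block is there $\{w\geq 0\}$. For large $y$ the metric has the form (2.2) with
$$\sigma_1=6y+5P_1(w),\qquad \phi_1=3y+3P_1(w),\qquad P_1(w)=\log\frac{\cosh(w-\vartheta)}{\cosh\vartheta}. \tag{2.6}$$
Note that $P_1'(0)=-\frac14$.

**c) An expanding universe of arbitrary topology.** Let $N$ be a closed connected $n$-manifold and let $N^\circ$ be $N$ minus a point. Using polar coordinates about that point, choose a Riemannian metric on $N^\circ$ whose end is the cusp $dz^2+e^{-2z}\mathbb S$. Its sectional curvatures are bounded below. Multiply it by $\kappa^{-2}$, with $\kappa<\frac14$ small, and change $z$ affinely. We get a metric $h$ with sectional curvatures at least $-\frac12$, equal to $dz^2+e^{-2\kappa z}\mathbb S$ for large $z$. Extend $z$ smoothly to $N^\circ$ with $|dz|_h\leq 1$.

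On $\mathbb R\times N^\circ$ set
$$g_2=e^{2\Omega(\tau)}(-d\tau^2+h),\qquad \Omega(\tau)=\tau-e^{-\tau}.$$
Take $e_0=e^{-\Omega}\partial_\tau$ and $e=e^{-\Omega}\hat e$, where $\hat e$ is a unit vector for $h$. The mixed Ricci components vanish, and
$$e^{2\Omega}\mathrm{Ric}(e_0,e_0)=-n\Omega''>0,$$
$$e^{2\Omega}k(e)=\mathrm{Ric}_h(\hat e,\hat e)+m(\Omega'^2-\Omega'')\geq m/2,$$
$$e^{2\Omega}\big(2\mu-k(e)\big)=\mathrm{scal}_h-\mathrm{Ric}_h(\hat e,\hat e)+m^2\Omega'^2+m\Omega''\geq m^2/2 .$$
The last line uses that $\mathrm{scal}_h-\mathrm{Ric}_h(\hat e,\hat e)$ is a sum of $m^2$ sectional curvatures, and that $\Omega'^2+\Omega''\geq 1$. So (S) and (D) hold. Over the cusp, the same computation with constant curvature $-\kappa^2$ shows that $g_2^\flat$ satisfies (S).

Put $\alpha=3/\kappa>12$ and $\tau_*=-\frac12\log(\alpha^2-36)$. Define functions $w,y$ by
$$\tau=\alpha w+6y+\tau_*,\qquad z=6w+\alpha y+\tau_*/\kappa,$$
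and set
$$B_2=\{w\geq 0\},\qquad \mathfrak t_2=y+2w,\qquad Z_2=e^{-\Omega}\partial_\tau .$$
Over the cusp, $g_2$ has the form (2.2) with
$$\sigma_2=6y+\alpha w-e^{-\tau},\qquad \phi_2=3y+(\alpha-6\kappa)w-e^{-\tau}. \tag{2.7}$$

**d) Common properties.**

**Proposition 2.** *Let $i\in\{0,1,2\}$.*

1. *The clock $\mathfrak t_i$ is temporal on $B_i$, and the sets $B_i\cap\{a\leq\mathfrak t_i\leq b\}$ are compact.*
2. *Near $\partial B_i$ we have $\mathfrak t_i=y+\Gamma_i(w)$, with $\Gamma_i(0)=0$ and $\Gamma_i'(0)>1$.*
3. *There is a constant $C$ such that every future causal vector $X$ on $B_i\cap\{\mathfrak t_i\geq 0\}$ satisfies*
$$g_i(\nabla_XZ_i,X)\geq 0,\qquad d\mathfrak t_i(X)\leq-C\,g_i(Z_i,X). \tag{2.8}$$

◁ *Proof.* *1.* This is clear for the neck. On $B_1$ we have $2z+4T\geq z$, and $|dz(X)|\leq dT(X)$ for future causal $X$. Up to an additive constant, $\mathfrak t_2$ is a positive multiple of $(2\alpha-6)\tau+(\alpha-12)z$, and $|dz(X)|\leq d\tau(X)$. On $B_2$ the function $z$ is bounded below, and so is $\tau$, because $\alpha\tau-6z$ is. In both cases the claims follow.

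*2.* The three derivatives are $\coth\theta$, $\frac72$ and $2$.

*3.* The field $Z_1$ is Killing. For $i=0,2$ the metric has the form $-dt^2+h_t$ with $h_t$ increasing, and $Z_i=\partial_t$. This gives the first inequality. For the second, $-g_i(Z_i,X)$ equals $dt(X)$, $\ell^2dT(X)$ and $e^\Omega d\tau(X)$ respectively. On the other hand
$$d\mathfrak t_0=\frac{dt}{6t},\qquad d\mathfrak t_1(X)\leq 6\,dT(X),\qquad d\mathfrak t_2(X)\leq C\,d\tau(X),$$
and $t,\ell,e^\Omega$ have positive lower bounds on the sets considered. ▷

## 3. Spacetimes without CMC Cauchy surfaces

**Theorem 3.** *Let $N$ be a closed connected manifold of dimension $n\geq 2$. There is a smooth time-oriented Lorentzian metric $g$ on $M=(0,\infty)\times N$ with the following properties.*

1. *The slices $\{a\}\times N$ are spacelike Cauchy surfaces.*
2. *Condition (S) holds, and so does (D) if $n\geq 3$.*
3. *Every timelike or null geodesic is future complete.*
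4. *The mean curvature of every spacelike Cauchy surface takes both positive and negative values.*

**Idea of the proof.** Up to a decaying error, the boundaries of the three blocks all carry the metric $e^{12y}dy^2+e^{6y}\mathbb S$. We attach $B_1$ to the future of one side of the wedge $B_0$, and $B_2$ to the future of the other. Across each seam the expansion rate drops in every direction, which produces Ricci curvature of the right sign. A causal path crosses at most one seam, once, and then remains in a single model. Finally, the static block contains non-compact hypersurfaces of negative mean curvature, and every Cauchy surface touches one of them from the past.

### 3.1 Braking layers

**a) Smoothing a seam.** The sign of the curvature of a seam is given by Israel's junction conditions [12], and the next lemma is a Lorentzian relative of Perelman's gluing lemma [18]. Our seams are non-compact and $\mathcal R$ has no positive lower bound near them, so we give a direct proof.

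**Lemma 4.** *On $\{|w|<w_0,\ y>y_0\}$, let $F^\pm=(\sigma^\pm,\phi^\pm)$ be smooth pairs of the form*
$$F^-=(6y,3y)+\Pi^-(w),\qquad F^+=(6y,3y)+\Pi^+(w)+\mathcal E(w,y).$$
*Assume that*

- *$\mathcal R[F^\pm]>0$;*
- *$\Pi^\pm(0)=0$, and both components of $(\Pi^--\Pi^+)'(0)$ are positive;*
- *$\mathcal E$ and its first two derivatives tend to $0$ as $y\to\infty$, uniformly in $w$.*

*Then for every small $\delta>0$ there are $y_1$ and a smooth pair $F$ on $\{|w|<w_0,\ y>y_1\}$ such that $F=F^\pm$ for $\pm w\geq\delta$, and $\mathcal R[F]>0$. On $\{|w|\leq\delta\}$, the pair $F-(6y,3y)$ and its first two derivatives are bounded.*

◁ *Proof.* Let $\omega$ be a smooth even probability density, positive exactly on $(-1,1)$ and non-decreasing on $[-1,0]$. Let $\Xi$ vanish on $(-\infty,-1]$ and satisfy $\Xi''=\omega$. Then
$$\Xi(x)-\Xi(-x)=x\ \text{ on }\mathbb R,\qquad 0\leq\Xi\leq\Xi'\leq\omega\ \text{ on }(-\infty,0]. \tag{3.1}$$
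Write $\Pi^--\Pi^+=wJ(w)$. Near $0$ both components of $J=(J_1,J_2)$ exceed some $j_0>0$. Let $\chi:\mathbb R\to[0,1]$ be smooth, equal to $0$ on $(-\infty,0]$ and to $1$ on $[\frac12,\infty)$. Define
$$F=F^--\delta\,\Xi(w/\delta)J(w)+\chi(w/\delta)\,\mathcal E .$$
Put $D(w)=-\delta\,\Xi(-|w|/\delta)J(w)$. By (3.1),
$$F=F^-+D\quad\text{for }w\leq 0,\qquad F=F^++D-\big(1-\chi(w/\delta)\big)\mathcal E\quad\text{for }w\geq 0 .$$
So only the positivity of $\mathcal R[F]$ needs proof.

Write $\omega$ for $\omega(w/\delta)$. On each side of $w=0$, the inequalities in (3.1) give
$$D'=O(\omega),\qquad D''=-\delta^{-1}\omega J+O(\omega),$$
uniformly in $\delta$. The first derivatives of $F^\pm$ are bounded for $|w|\leq w_0/2$ and large $y$. Hence (2.4) yields
$$\mathcal R[F^\pm+D]=\mathcal R[F^\pm]+\delta^{-1}\omega\big((1-a^2)J_1+(m-b^2)J_2\big)+O(\omega),$$
uniformly in $\delta,y,a,b$. The weights $1-a^2$ and $m-b^2$ are non-negative and their sum is at least $m$. For small $\delta$ we thus have
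$$\mathcal R[F^\pm+D]\geq\mathcal R[F^\pm]+\omega>0 .$$
The remaining term $(1-\chi)\mathcal E$ is present only for $0\leq w\leq\delta/2$, where $\omega(w/\delta)\geq\omega(\frac12)>0$. With $\delta$ fixed, its effect on $\mathcal R$ tends uniformly to $0$ as $y\to\infty$. It suffices to take $y_1$ large. ▷

**b) Assembling the blocks.** Fix $\theta$ with $3\coth\theta>\alpha$. By (2.5), (2.6) and (2.7), Lemma 4 applies to $F^-=(\sigma_0,\phi_0)$ and $F^+=(\sigma_i,\phi_i)$, for $i=1$ and for $i=2$. Fix a small $\delta$ which suits both cases and satisfies $\tanh(\vartheta-\delta)>\frac1{10}$.

Let $c$ be large, and keep from each block the part where $\mathfrak t_i>c$. Each boundary component is then $\{w=0,\ y>c\}\times S^m$. Identify one boundary component of $B_0$ with $\partial B_1$, and the other with $\partial B_2$. The functions $w,y$ and the sphere variable give the smooth structure across the seams.

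The two closed sets $\mathcal L_i=\{|w|\leq\delta\}$ around the seams are the *layers*. Define $g$ by Lemma 4 on the layers, and by $g_i$ on the rest of $B_i$.

The clocks are joined as follows. The functions $\Gamma_0(w)-w$ and $\Gamma_i(w)-w$ vanish at $0$ and have positive derivative near $0$. So there is a smooth $\Gamma$ with $\Gamma'>1$ which equals $\Gamma_0$ for $w\leq-\delta$ and $\Gamma_i$ for $w\geq\delta$. Set $\mathfrak t=y+\Gamma(w)$ on $\mathcal L_i$, and $\mathfrak t=\mathfrak t_i$ on the rest of each block. This function is smooth and temporal. As $\delta$ is small, $|\mathfrak t-\mathfrak t_i|<1$ on $B_i$.

Likewise, let $Z$ equal $(1-\chi(w/\delta))Z_0+\chi(w/\delta)Z_i$ on $\mathcal L_i$, and $Z_i$ on the rest of each block. On a layer both fields are tangent to the $(w,y)$-plane and future timelike for $-dw^2+dy^2$. So $Z$ is future timelike.

**Proposition/Definition 5.** *For large $c$, the set $M=\{\mathfrak t>c+2\}$, with the metric $g$, has properties 1 and 2 of Theorem 3, the slices being the level sets of $\mathfrak t$.*

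◁ *Proof.* Condition (S) follows from section 2.2 and Lemmas 1 and 4. Let $n\geq 3$. Condition (D) holds for $g_1$ and $g_2$, and it holds on the neck when $c$ is large. On the layers the components of $\mathrm{Ric}^\flat$ are $O(e^{-12y})$, while $e^{-2\phi}$ is comparable to $e^{-6y}$. Since $y>c-1$ there, Lemma 1 gives (D) for large $c$.

By Proposition 2, the slabs $\{a\leq\mathfrak t\leq b\}$ with $a>c+1$ are compact. On a slab, $d\mathfrak t(X)$ is comparable to a Riemannian norm of $X$, for future causal $X$. A causal curve confined to a slab therefore has endpoints. So the level sets of $\mathfrak t$ are Cauchy surfaces, and the flow of $\nabla\mathfrak t/g(\nabla\mathfrak t,\nabla\mathfrak t)$ identifies $M$ with the product of a half-line and a level set.

A level set consists of a graph over a ball of $\mathbb R^n$, the product of an arc with $S^m$, and a graph over the complement of a coordinate ball in $N$. The identifications are the identity on $S^m$. The level set is thus diffeomorphic to $N$. ▷

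From now on we subtract $c+2$ from $\mathfrak t$, so that $M=\{\mathfrak t>0\}$. Note that $g$ is smooth up to $\{\mathfrak t=0\}$.

### 3.2 Lifetime of causal paths

**a) Crossing a layer.**

**Lemma 6.** *A future-directed causal curve meets at most one layer, during a single interval of its parameter. The clock $\mathfrak t$ is bounded on that interval.*

◁ *Proof.* Near a layer, the curve satisfies $\dot w>0$ and $|\dot y|\leq\dot w$. The sets $B_i\cup\mathcal L_i$ and $B_i\setminus\mathcal L_i$ have boundaries $\{w=-\delta\}$ and $\{w=\delta\}$, so the curve cannot leave either of them. Moreover $B_1\cup\mathcal L_1$ and $B_2\cup\mathcal L_2$ are disjoint. This proves the first claim. During the crossing $y$ varies by at most $2\delta$, and $\mathfrak t$ differs from $y$ by a bounded amount. ▷

**b) Dynamics.** We use the formalism of [1]. Let $\mathbb OM$ be the bundle of orthonormal frames $\mathbf e=(e_0,\dots,e_n)$ with $e_0$ future-directed. Let $H_0$ generate the geodesic flow in the direction $e_0$, with parallel transport of the frame. Let $V_j$ generate the boosts in the plane $(e_0,e_j)$.

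**Definition 7.** An *observer with bounded thrust* is a maximal solution $(\mathbf e_s)_{0\leq s<\zeta}$ of the Stratonovich equation
$$\circ d\mathbf e_s=H_0(\mathbf e_s)\,ds+\sum_{j=1}^nV_j(\mathbf e_s)\circ d\beta^j_s,\qquad d\beta_s=b_s\,ds+\varsigma_s\,dW_s .$$
Here $W$ is a Brownian motion, and $b,\varsigma$ are bounded previsible processes.

The choice $\beta=0$ gives the timelike geodesics, $\varsigma=0$ gives curves of bounded acceleration, and $\beta=W$ gives the diffusion of Franchi and Le Jan.

**Theorem 8.** *In $(M,g)$, every observer with bounded thrust has $\zeta=\infty$ almost surely, and every causal geodesic is future complete.*

As in the non-explosion criteria of Bailleul and Franchi [2], we follow the energy relative to a timelike vector field. Inside a layer its growth is measured against the clock $\mathfrak t$ rather than proper time.

◁ *Proof.* Put $E=-g(Z,e_0)>0$ and $E_j=-g(Z,e_j)$. Then $\sum E_j^2<E^2$, $V_jE=E_j$ and $V_lE_j=\delta_{lj}E$. Itô's formula gives
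$$d\log E=-\frac{g(\nabla_{e_0}Z,e_0)}{E}\,ds+dY, \tag{3.2}$$
$$dY=\sum_j\frac{E_j}E\,d\beta^j+\frac12\sum_{j,l}\Big(\delta_{jl}-\frac{E_jE_l}{E^2}\Big)d\langle\beta^j,\beta^l\rangle .$$
The process $Y$ has bounded coefficients. On the event $\{\zeta<\infty\}$ it is therefore almost surely bounded on $[0,\zeta)$. Fix such a sample path; the constants below may depend on it. Its projection on $M$ is a $C^1$ timelike curve with velocity $e_0$.

Outside the layers, the first term on the right of (3.2) is non-positive, by (2.8). The part of the curve inside the layers lies in a compact slab, by Lemma 6. On that slab $E$, $d\mathfrak t(e_0)$ and a Riemannian norm of $e_0$ are comparable, so
$$\frac{|g(\nabla_{e_0}Z,e_0)|}{E}\,ds\leq C\,d\mathfrak t .$$
The total contribution of the crossing is thus finite, and $E$ is bounded on $[0,\zeta)$.

By (2.8) and the same comparison, $d\mathfrak t/ds\leq CE$ along the whole curve. So $\mathfrak t$ is bounded as well. The frames over a compact slab with bounded $E$ form a compact subset of $\mathbb OM$. This contradicts $\zeta<\infty$.

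For an affinely parametrised null geodesic $\gamma$, the same argument applies with $E=-g(Z,\dot\gamma)$ and $Y=0$. ▷

### 3.3 Mean curvature

We use Hawking's theorem in the following form [17, Theorem 14.55B]. *A spacetime in which $\mathrm{Ric}(X,X)\geq 0$ for timelike $X$, and which contains a compact spacelike hypersurface without boundary with $H<0$, is future timelike geodesically incomplete.*

**Proposition 9.** *Consider a future timelike geodesically complete spacetime with compact Cauchy surfaces, satisfying (S). Let $\Theta$ be a smooth function on an open subset, such that $\mathcal F=\{\Theta\geq C\}$ is closed in the spacetime. Suppose that on $\mathcal F$ the function $\Theta$ is temporal and its level sets have mean curvature $H_\Theta<0$. Then the mean curvature of any spacelike Cauchy surface $\Sigma$ meeting $\{\Theta>C\}$ takes both signs.*

◁ *Proof.* The function $\Theta$ attains its maximum over the compact set $\Sigma\cap\mathcal F$ at a point $p$ where $\Theta>C$. This is a local maximum on $\Sigma$. So $\Sigma$ is tangent at $p$ to a level set, and at that point
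$$0\geq\Delta_\Sigma\Theta=\operatorname{tr}_{T_p\Sigma}\nabla^2\Theta+H\,d\Theta(\nu)=(H-H_\Theta)\,d\Theta(\nu).$$
Hence $H(p)<0$.

Suppose that $H\leq 0$ on all of $\Sigma$. Along the normal variation $\Sigma_\varepsilon$ of $\Sigma$, with second fundamental form $K$, we have
$$\partial_\varepsilon H=-|K|^2-\mathrm{Ric}(\nu,\nu)<0 .$$
So $H<0$ on $\Sigma_\varepsilon$ for small $\varepsilon>0$, which contradicts Hawking's theorem. ▷

◁ *Proof of Theorem 3.* Only property 4 is left. In the static model put $j(r)=\frac1{10}\tanh r$ and
$$\Theta=T+\int_0^r\frac{j}{\ell\sqrt{1+j^2}}\,dr .$$
This function is smooth and temporal. Its level sets have unit normal $\nu=\sqrt{1+j^2}\,\ell^{-1}\partial_T-j\,\partial_r$, so
$$H_\Theta=-\frac{(\ell f^mj)'}{\ell f^m}\leq-j'<0 .$$
Since $z'=1/\ell$ for large $r$, we have $\Theta\leq T+z/10+C_1$, where $C_1$ depends only on the static model. Hence $\{\Theta\geq C_1\}\subset\{T\geq-z/10\}$. By the choice of $\delta$, the part of this set lying in $M$ is closed in $M$ and contained in the open set $B_1\setminus\mathcal L_1$, where $g=g_1$.

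The axis $\{r=0\}\cap M$ is an inextendible timelike curve, so every Cauchy surface meets it. On the axis $\Theta=T$ and $2z(0)+4T>e^{c+2}$. Having taken $c$ large, we get $\Theta>C_1$ on the whole axis. Proposition 9 then applies to every spacelike Cauchy surface. ▷

### 3.4 Robustness

One may suspect that the example depends on its symmetries, or on the fact that it was cut off at $\mathfrak t=0$. Neither is the case.

**Theorem 10.** *Let $(M,g)$ be the spacetime constructed above.*

1. *Properties 1–4 of Theorem 3 hold for every smooth metric in a neighbourhood of $g$ in the Whitney $C^2$ topology.*
2. *They hold for a metric, equal to $g$ on $\{\mathfrak t\geq 1\}$, which has no proper extension as a connected Lorentzian manifold with $C^2$ metric.*
3. *There is a metric, equal to $g$ on $\{\mathfrak t\geq 1\}$ and satisfying (S) and properties 1 and 3, for which the mean curvature of the slices tends uniformly to $+\infty$ as $\mathfrak t\to 0$. It has CMC Cauchy surfaces, but all of them avoid a fixed non-empty open future set.*

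◁ *Proof.* *1.* The following conditions are open on each compact slab:

- (S) and (D);
- $\mathfrak t$ is temporal and the axis is timelike;
- $\Theta$ is temporal and $H_\Theta<0$ on $\{\Theta\geq C_1\}$.

So they hold in a Whitney neighbourhood of $g$. By Proposition 9, only completeness remains. Its stability is of the kind studied by Beem and Ehrlich [4], and the clock gives a short proof.

In a small neighbourhood of $g$, all metrics $g'$ satisfy $|\nabla'^2\mathfrak t(X,X)|\leq C(\mathfrak t)\,d\mathfrak t(X)^2$ for $g'$-causal $X$, with a single continuous function $C$. Normalise a maximal causal geodesic of $g'$ so that $\dot{\mathfrak t}=1$ when $\mathfrak t=1$. Since $|d\log\dot{\mathfrak t}/d\mathfrak t|\leq C(\mathfrak t)$, it crosses the level $a\geq 1$ with
$$\dot{\mathfrak t}\leq\Lambda(a):=\exp\int_1^aC .$$

Put $a_0=1$ and suppose $a_i$ is chosen. The $g$-causal vectors on $\{\mathfrak t=a_i\}$ with $d\mathfrak t(X)=1$ form a compact set. By Theorem 8, their geodesics stay below some level $a_{i+1}\geq a_i+1$ during an affine time $\Lambda(a_i)$. By continuous dependence, the same is true for $g'$ if it is $C^1$-close enough to $g$ on $\{a_i\leq\mathfrak t\leq a_{i+1}\}$.

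These requirements define a Whitney neighbourhood. In it, a normalised causal geodesic spends an affine time at least $1$ in each of infinitely many slabs.

*2.* Let $\mathcal K=R_{abcd}R^{abcd}$. We first show that $|\mathcal K(p)|$ can be made arbitrarily large at a given point $p$ by a perturbation which is arbitrarily $C^1$-small, has arbitrarily small support, and preserves property 2. We use a logarithmic cut-off, a classical way of showing the failure of $L^\infty$ estimates (compare [6]).

Take coordinates $x$ centred at $p$ in which $g(p)$ is the Minkowski metric. If $n\geq 3$, let $\mathsf W$ be the curvature tensor, at one point, of the product of Schwarzschild's spacetime with $\mathbb R^{n-3}$. If $n=2$, let $\mathsf W$ have constant curvature $-1$. In both cases $\mathsf W_{abcd}\mathsf W^{abcd}\neq 0$. Let $q(x)$ be a symmetric tensor, homogeneous quadratic in $x$, whose linearised curvature is $\mathsf W$. Set
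$$g'=g+A\,\psi\,q,\qquad \psi=\chi\big(-1-\varepsilon\log|x|\big).$$
The cut-off $\psi$ equals $1$ near $p$, vanishes for $|x|\geq e^{-1/\varepsilon}$, and satisfies $|x||\partial\psi|+|x|^2|\partial^2\psi|=O(\varepsilon)$. For fixed $A>0$ and $\varepsilon\to 0$ we get $g'\to g$ in $C^1$, and
$$R'_{abcd}=R_{abcd}+A\psi\,\mathsf W_{abcd}+o(1)$$
uniformly. The Ricci contraction of $\mathsf W$ vanishes if $n\geq 3$, and is non-negative on causal vectors if $n=2$. So it suffices to take $A$ large and then $\varepsilon$ small.

Let $(v_i)_{i\geq1}$ be a dense sequence of past-directed unit timelike vectors on $\{\mathfrak t=1\}$. We modify the metric inductively. At step $i$, let $p_i$ be the point where the current geodesic issued from $v_i$ meets $\{\mathfrak t=4^{-i}\}$. Perturb the metric inside $\{\frac12 4^{-i}<\mathfrak t<2\cdot4^{-i}\}$ so that $|\mathcal K(p_i)|\geq i$.

We take this perturbation of $C^1$-size at most $2^{-i}$, and small enough to keep the conditions on $\mathfrak t$, $\Theta$ and the axis listed in point 1. We also take it so small that the new geodesic with the same direction at $p_i$ is issued from a unit vector $v_i'$ on $\{\mathfrak t=1\}$ within $1/i$ of $v_i$. Later steps do not affect this geodesic segment.

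The limit metric is smooth on $M$ and has properties 1–4. For some $C$ and all $a\leq 1$, its timelike curves in $\{\mathfrak t<a\}$ have length at most $Ca$.

Suppose that it has a proper extension. Then some timelike geodesic of the extension joins a point of $M$ to a point outside $M$. Indeed, join a boundary point $o$ to a nearby point $o'$ by a short timelike geodesic. If $o'\in M$ we are done. Otherwise, join $o'$ to a point of $M$ close to $o$.

By future completeness, this geodesic leaves $M$ towards the past. We may start it on $\{\mathfrak t=1\}$, with unit tangent $v$. It leaves $M$ at a time $s_*$, and exists in the extension until a time $s_*+\varepsilon$. The geodesics issued from vectors near $v$ stay in a compact subset of the extension during $[0,s_*+\varepsilon]$, so $\mathcal K$ is uniformly bounded on them. They enter $\{\mathfrak t<\varepsilon/(2C)\}$ before time $s_*$, so they leave $M$ before time $s_*+\varepsilon$. But infinitely many $v_i'$ are near $v$, and $|\mathcal K(p_i)|\geq i$. This is a contradiction.

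*3.* Let $g'=e^{2\varphi(\mathfrak t)}g$, where $\varphi=0$ on $[1,\infty)$ and
$$\varphi'(\mathfrak t)=e^{-A\mathfrak t}\,\xi(\mathfrak t)/\mathfrak t .$$
Here $\xi$ is smooth and non-increasing, equal to $1$ near $0$ and to $0$ on $[1,\infty)$. Then $-\varphi''\geq A\varphi'\geq 0$.

For causal $X$, the number $\rho=g(\nabla\mathfrak t,\nabla\mathfrak t)\,g(X,X)$ lies in $[0,d\mathfrak t(X)^2]$. The conformal change formula reads
$$\begin{aligned}\mathrm{Ric}'(X,X)=\mathrm{Ric}(X,X)&-\varphi''\big(m\,d\mathfrak t(X)^2+\rho\big)+m\varphi'^2\big(d\mathfrak t(X)^2-\rho\big)\\&-\varphi'\big(m\nabla^2\mathfrak t+(\Box_g\mathfrak t)\,g\big)(X,X).\end{aligned}$$
On the compact slab $\{0\leq\mathfrak t\leq 1\}$ the last term is at most $C\varphi'd\mathfrak t(X)^2$ in absolute value. So (S) holds for large $A$. Properties 1 and 3 are unchanged.

The slices have mean curvature $e^{-\varphi}\big(H+n\varphi'd\mathfrak t(\nu)\big)$, which tends uniformly to $+\infty$ as $\mathfrak t\to 0$. By [10], a future timelike geodesically complete cosmological spacetime having a Cauchy surface with $H>0$ has a CMC Cauchy surface. So $g'$ has one.

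Finally, take $C_2>C_1$ so large that $\{\Theta\geq C_2\}\subset\{\mathfrak t>1\}$. By Proposition 9, no CMC Cauchy surface meets the open future set $\{\Theta>C_2\}$. ▷

## 4. Comments

The construction exploits a difference between the hypothesis and the conclusion of the conjecture. Completeness is tested one path at a time, and a path sees a compact part of a layer. The mean curvature equation is elliptic, and it feels the non-compact barriers left behind the whole layer. The examples also show that the extra assumptions in the existence theorems of [9] and [10] cannot be dropped. They cannot be replaced by the dominant energy condition, by null or stochastic completeness, or by a restriction on the topology either.

**Covering by CMC surfaces.** Isenberg and Rendall [11] found dust spacetimes which are not covered by their CMC slices, because singularities form. Point 3 of Theorem 10 shows that the covering can fail with no singularity at all in the future.

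**Matter models.** The conjecture concerns an energy inequality, and so do our examples. They are not vacuum, and we impose no field equation on their matter. For $n\geq 3$ the radial pressure in the neck is negative, and close to minus the energy density. The following question is therefore left open.

**Open Problem 11.** Does a future timelike geodesically complete *vacuum* spacetime with compact Cauchy surfaces contain a CMC Cauchy surface?
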